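# A short proof of the Berkove–Rahm theorem on the mod 2 cohomology of Bianchi groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkove and Rahm computed the second page of the mod 2 equivariant spectral sequence of $\mathrm{SL}_2$ over an imaginary quadratic ring of integers. We derive their theorem from a single cochain map, restriction to the centre $\{\pm1\}$. The proof uses no cohomology rings of finite groups, no Steenrod operations and no auxiliary spectral sequence. As complements, we evaluate the contribution of the singular graph without classifying its components, and we express the ranks of the remaining differentials topologically.

## 1. The theorem and previous work

Coefficients are in $\mathbb F=\mathbb F_2$ unless shown. Let $\mathcal O$ be the ring of integers of an imaginary quadratic field $K$. As in [BR], we assume $K\ne\mathbb Q(i)$. Let $\Gamma$ be $\mathrm{SL}_2(\mathcal O)$, or any finite-index subgroup containing an element of order 4. Put $Z=\{\pm1\}\subset\Gamma$.

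Again as in [BR], let $X$ be a 2-dimensional $\Gamma$-equivariant deformation retract of hyperbolic 3-space $\mathcal H$. It has finitely many orbits of cells, and each cell $\sigma$ is fixed pointwise by its finite stabiliser $\Gamma_\sigma$. Define two subcomplexes:

- $X_s$ consists of the cells whose stabiliser contains an element of order 4. This is the *non-central 2-torsion subcomplex*.
- $X_s'$ consists of the cells whose stabiliser contains a quaternion group $Q_8$.

Write $Y\supset S\supset V$ for the quotients of $X\supset X_s\supset X_s'$ by $\Gamma$. The fixed set in $\mathcal H$ of an element of order 4 is a geodesic, and that of a $Q_8$ is a point. These fixed sets meet $X$, because the retraction is equivariant. So $S$ is a non-empty finite graph and $V$ is a set of vertices. Put
$$\beta^p=\dim H^p(Y),\qquad c=\dim\operatorname{coker}\big(H^1(Y)\to H^1(S)\big),\qquad v=|V|.$$

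The equivariant spectral sequence $E_r^{p,q}(X)\Rightarrow H^{p+q}(\Gamma)$ has the following first page [Br, VII.7–8]. An element $u\in E_1^{p,q}(X)$ assigns to each $p$-cell $\sigma$ a class $u(\sigma)\in H^q(\Gamma_\sigma)$, compatibly with conjugation. The differential is
$$(d_1u)(\tau)=\sum_\sigma[\tau:\sigma]\;u(\sigma)|_{\Gamma_\tau},\tag{1}$$
where $[\tau:\sigma]$ is the incidence number. For an invariant subcomplex $A$, the complex $E_1(A)$ uses only the cells of $A$, and $E_1(X,A)$ consists of the $u$ that vanish on $A$.

Finally, set
$$X_q=\begin{cases}\varnothing,& q\equiv0\pmod 4,\\ X_s,& q\text{ odd},\\ X_s',& q\equiv 2\pmod 4,\end{cases}\qquad Y_q=\Gamma\backslash X_q .$$

**Theorem 1** (Berkove–Rahm [BR, Theorem 14, Propositions 19–20, Corollary 21]).

(a) *For all $p,q\ge0$,*
$$E_2^{p,q}(X)\cong E_2^{p,q}(X_q)\oplus E_2^{p,q}(X,X_q),\qquad E_2^{p,q}(X,X_q)\cong H^p(Y,Y_q).$$
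*All these groups are 4-periodic in $q$.*

(b) *The page $E_2(X)$ is concentrated in three columns, and equals*
$$\begin{array}{c|ccc}
q\bmod 4&p=0&p=1&p=2\\\hline
3&E_2^{0,3}(X_s)&E_2^{1,3}(X_s)\oplus\mathbb F^{a_1}&\mathbb F^{a_2}\\
2&H^2_\Gamma(X_s')\oplus\mathbb F^{1-\operatorname{sign}v}&\mathbb F^{a_3}&H^2(Y)\\
1&E_2^{0,1}(X_s)&E_2^{1,1}(X_s)\oplus\mathbb F^{a_1}&\mathbb F^{a_2}\\
0&\mathbb F&H^1(Y)&H^2(Y)
\end{array}$$
*where $a_1=\beta^1+c+\chi(S)-1$, $\ a_2=\beta^2+c$ and $a_3=\beta^1+v-\operatorname{sign}v$.*

### Previous work

The only proof I know is the original one. The sequel [BLR], which treats finite-index subgroups, and the survey [R] both quote the result.

That proof first obtains the cohomology rings of the finite stabilisers and their restriction maps, using Lyndon–Hochschild–Serre spectral sequences and Kudo transgression. It proves periodicity with a Gysin sequence. It then treats three kinds of rows separately, using Steenrod squares in two of them to separate nilpotent from non-nilpotent classes. Two further calculations give the relative terms.

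### What is new

The subcomplexes $X_q$, the plan of splitting the first page, and the use of the Gysin sequence for periodicity are from [BR]. Restriction to the centre also appears there, in a condition on cohomology modulo nilpotents (Note 13).

The new step is to use restriction to the centre as a cochain map. On each cell it is either zero or bijective, and this depends only on whether $-1$ is a square or a commutator in the stabiliser. This one map splits every row and identifies every relative term.

Sections 2 and 3 contain the whole proof. Besides (1), they use only Klein's list of finite subgroups of $\mathrm{SL}_2(\mathbb C)$ and textbook topology.

Sections 4 and 5 are complements, not needed for Theorem 1. Section 4 computes $E_2(X_s)$ in odd rows. In [BR] this takes Krämer's arithmetic classification of the components of $S$, subcomplex reduction and four case calculations; [BLR] extends the calculation to general components. Section 5 identifies the ranks of $d_2$, which remain parameters in [BLR, Theorem 1].

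## 2. Finite subgroups

An element of finite order in $\Gamma$ has trace in $\mathcal O\cap\mathbb R=\mathbb Z$, so its order is 1, 2, 3, 4 or 6. By Klein's classification, a finite subgroup of $\mathrm{SL}_2(\mathbb C)$ is cyclic, or binary dihedral, tetrahedral, octahedral or icosahedral. Hence a finite group $G$ with $Z\subset G\subset\Gamma$ is one of the following.

| $G$ | $C_2$ | $C_6$ | $C_4$ | $\mathrm{Di}=C_3\rtimes C_4$ | $Q_8$ | $\mathrm{Te}=Q_8\rtimes C_3$ |
|---|---|---|---|---|---|---|
| $G^{ab}$ | $C_2$ | $C_6$ | $C_4$ | $C_4$ | $C_2\times C_2$ | $C_3$ |

Each of these contains at most one $Q_8$. So $v$ is the number of conjugacy classes of subgroups $Q_8$ of $\Gamma$, which is how [BR] defines it.

**Lemma 2.** *Let $G$ be finite, with $Z\subset G\subset\Gamma$.*

(a) *Compatibly with inclusions and conjugations, $H^{q+4}(G)\cong H^q(G)$ for $q\geq0$, and*
$$H^1(G)=\operatorname{Hom}(G,\mathbb F),\qquad H^2(G)=\operatorname{Ext}_{\mathbb Z}(G^{ab},\mathbb F),\qquad H^3(G)=\mathbb F.$$
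*In degree 3, restriction to a subgroup containing $Z$ is multiplication by the index.*

(b) *The restriction $H^q(G)\to H^q(Z)=\mathbb F$ is zero if $q$ is odd and $G$ has an element of order 4. It is zero if $q\equiv2\pmod4$ and $G\supset Q_8$. In all other cases it is bijective.*

*Proof.* (a) This is the classical space-form argument. The group $\Gamma$ acts on the sphere $S^3=(\mathbb C^2\smallsetminus0)/\mathbb R_{>0}$, preserving orientation. Let $e\in H^4(\Gamma)$ be the Euler class of the associated sphere bundle.

The subgroup $G$ acts freely, since a non-trivial element of finite order has no positive eigenvalue. So $M_G=G\backslash S^3$ is a closed oriented 3-manifold with fundamental group $G$. The Gysin sequence, which is natural in $G$, reads
$$\cdots\to H^{q-4}(G)\xrightarrow{\ e\ }H^q(G)\to H^q(M_G)\to H^{q-3}(G)\to\cdots.$$
The map $H^q(M_G)\to H^{q-3}(G)$ can be non-zero only for $q=3$. There it is evaluation on the fibre $S^3\to M_G$, a covering of even degree $|G|$, so it vanishes too. Thus multiplication by $e$ gives the periodicity, and $H^q(G)=H^q(M_G)$ for $q\le3$.

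By Poincaré duality, $H_2(M_G;\mathbb Z)=\operatorname{Hom}(G,\mathbb Z)=0$. The universal coefficient theorem now gives the three formulas. An inclusion of index $n$ induces a covering of degree $n$, which gives the last assertion.

(b) By (a) we may assume $q\le3$. The case $q=0$ is trivial.

Let $q$ be 1 or 3. If $g\in G$ has order 4, then every homomorphism $G\to\mathbb F$ kills $g^2=-1$, and $[G:Z]$ is even. So both restrictions vanish. Otherwise $G$ is $Z$ or $Z\times C_3$, and both are bijective.

Let $q=2$. If $G\supset Q_8$, then $-1$ is a commutator. So $Z\to G^{ab}$ is trivial and the restriction vanishes. Otherwise $Z$ injects into the cyclic group $G^{ab}$. The functor $\operatorname{Ext}_{\mathbb Z}(-,\mathbb F)$ turns this injection into a surjection $\mathbb F\to\mathbb F$. ∎

## 3. Proof of Theorem 1

(a) For $u\in E_1^{p,q}(X)$ define
$$(\rho u)(\sigma)=u(\sigma)|_Z\ \in H^q(Z)=\mathbb F.$$
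Since $Z$ is central, $\rho u$ is constant on orbits, so it is a cellular cochain on $Y$. By (1) and transitivity of restriction, $\rho$ is a cochain map.

Lemma 2(b) says that $H^q(\Gamma_\sigma)\to H^q(Z)$ is zero for $\sigma$ in $X_q$ and bijective for every other cell. So $\rho u$ vanishes on $Y_q$, and it records exactly the values of $u$ outside $X_q$. Therefore
$$E_1^{*,q}(X)\longrightarrow E_1^{*,q}(X_q)\oplus C^*(Y,Y_q),\qquad u\longmapsto(u|_{X_q},\ \rho u)\tag{2}$$
is an isomorphism of complexes. It carries $E_1^{*,q}(X,X_q)$ onto the second summand. Taking cohomology gives both isomorphisms. Periodicity follows from Lemma 2(a).

(b) The space $Y$ is connected. For a non-empty subcomplex $A\subset Y$ of dimension at most 1, we therefore have $H^0(Y,A)=0$ and an exact sequence
$$0\to\mathbb F\to H^0(A)\to H^1(Y,A)\to H^1(Y)\to H^1(A)\to H^2(Y,A)\to H^2(Y)\to0.$$
With $c_A=\dim\operatorname{coker}(H^1(Y)\to H^1(A))$, this gives
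$$\dim H^1(Y,A)=\beta^1+c_A+\chi(A)-1,\qquad\dim H^2(Y,A)=\beta^2+c_A.$$
Apply this to $A=S$. If $v>0$, apply it also to $A=V$, where $c_A=0$ and $\chi(A)=v$. When $Y_q$ is empty, the relative term is just $H^p(Y)$.

Finally, $E_2(X_s)$ lies in the columns $p\le1$. Since $X_s'$ is discrete, $E_2^{*,2}(X_s')$ is $H^2_\Gamma(X_s')$ in column 0. Substituting into (a) gives the table. ∎

## 4. Complement: the singular terms

By Lemma 2(a), $\dim H^2_\Gamma(X_s')=2t$, where $t$ is the number of points of $V$ with stabiliser exactly $Q_8$. The other singular terms are ordinary (co)homology groups of the graph $S$.

**Theorem 3.** *We have*
$$E_2^{0,1}(X_s)\cong H_1(S),\qquad E_2^{1,1}(X_s)\cong H_0(S),\qquad E_2^{p,3}(X_s)\cong H^p(V)\oplus H^p(S,V).$$

*Proof. Row 3.* The stabilisers have order 8 or 24 over $V$, and order 4 or 12 over the rest of $S$. By Lemma 2(a), restriction from a vertex to an edge is zero over $V$ and the identity elsewhere. So $E_1^{*,3}(X_s)=C^*(V)\oplus C^*(S,V)$.

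*Row 1.* We first check that $X$ contains the whole axis of each $g$ of order 4. The intersection of $X$ with the axis is a retract of the axis, hence a non-empty interval. As $i\notin K$, the ring $\mathcal O[g]$ is an order in a quartic field. By Dirichlet's theorem it has a unit of infinite order. Since $\mathcal O^\times$ is finite, some power of this unit has determinant 1 and lies in $\Gamma$. This power commutes with $g$ and has infinite order, so it translates the axis non-trivially. The interval is invariant under it, and so is the whole axis.

Now let $x$ be a vertex of $X_s$. The quotient by $\Gamma_x$ of a small sphere about $x$ is a sphere with cone points. Their orders $(n_j)$ are
$$(2,2),\quad(2,2,3),\quad(2,2,2),\quad(2,3,3)\qquad\text{for}\qquad\Gamma_x=C_4,\ \mathrm{Di},\ Q_8,\ \mathrm{Te}.$$
The half-edges of $S$ at $x$ correspond to the cone points of order 2, so the valences are $2,2,3,1$. Every edge stabiliser is $C_4$.

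The rotation group has the standard presentation
$$\Gamma_x/Z=\big\langle g_j\ \big|\ g_j^{n_j}=1,\ \textstyle\prod_jg_j=1\big\rangle,$$
where $g_j$ is a rotation at the $j$-th cone point. Every homomorphism $\Gamma_x\to\mathbb F$ kills $Z$. Hence restriction to the edge stabilisers identifies $H^1(\Gamma_x)$ with the space of $\mathbb F$-valued functions of sum zero on the half-edges at $x$.

The differential $d_1$ adds the values on the two halves of each edge. Its kernel consists of the functions on edges with sum zero at each vertex, which is $H_1(S)$. Its image is spanned by the sums of two adjacent edges. Since $S$ has no isolated vertex, its cokernel is $H_0(S)$. ∎

Let $S^\circ$ be the union of the components of $S$ that miss $V$. These are circles, say $k$ of them. Put $s=\dim H_1(S)$. Then $\dim H^0(S,V)=k$ and $\dim H^1(S,V)=k+v-\chi(S)$. So the dimensions $e^{p,q}$ of $E_2^{p,q}(X)$ are
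$$\begin{array}{c|ccc}
q\bmod4&p=0&p=1&p=2\\\hline
3&v+k&\beta^1+c+v+k-1&\beta^2+c\\
2&2t+1-\operatorname{sign}v&\beta^1+v-\operatorname{sign}v&\beta^2\\
1&s&\beta^1+c+s+2\chi(S)-1&\beta^2+c\\
0&1&\beta^1&\beta^2
\end{array}$$

## 5. Complement: the differentials

The only differentials left are $d_2:E_2^{0,q}\to E_2^{2,q-1}$. Call their ranks $r_q$. With terms of negative index read as zero,
$$\dim H^n(\Gamma)=e^{0,n}+e^{1,n-1}+e^{2,n-2}-r_n-r_{n-1}.\tag{3}$$
In this section we use that the spectral sequence is multiplicative, with $d_2$ a derivation [Br, VII.5, X.4]. Multiplication by $e\in H^4(\Gamma)$ commutes with $d_2$, so $r_{q+4}=r_q$. Clearly $r_0=0$.

The quotient $N=\Gamma\backslash\mathcal H$ is a 3-manifold that deformation retracts to $Y$. Let
$$D:H_1(S)\to H_1(N)\cong H^2_c(N)\to H^2(N)$$
send a cycle to its Poincaré dual. Put $c^\circ=\dim\operatorname{coker}(H^1(N)\to H^1(S^\circ))$.

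**Theorem 4.** $\quad r_1=\operatorname{rank}D,\qquad r_2=c-c^\circ,\qquad r_3=\operatorname{rank}\big(D|_{H_1(S^\circ)}\big).$

The formula for $r_1$ reflects the classical criterion for a link to be the branch set of a double cover.

*Proof.* From $E_2$ on, the spectral sequence is invariant under equivariant homotopy equivalence. So we may replace $X$ by $\mathcal H$ with an invariant triangulation. Subdivide until $N$ is simplicial, and $V$ and all circles in $S$ are full subcomplexes. The proofs of (2) and Theorem 3 apply unchanged. Since (2) is defined cell by cell, it also applies to pairs.

Let $L$ be a circle in $S$ or a subset of $V$. Let $N_L$ be the union of the simplices disjoint from $L$; it is a deformation retract of $N\smallsetminus L$. Let $\mathcal H_L$ be its preimage. Write $E_r[L]$ for the spectral sequence of the pair $(\mathcal H,\mathcal H_L)$, which maps to $E_r(\mathcal H)$.

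By general position, $\mathcal H_L$ is connected, and it is simply connected if $L$ is a point. So the ordinary cohomology of the pair vanishes in degrees below $3-\dim L$. Hence so does its equivariant cohomology:
$$E_\infty^{p,q}[L]=0\qquad\text{for }p+q<3-\dim L.\tag{4}$$

*Row 1.* The space $E_2^{0,1}=H_1(S)$ is spanned by the classes $u_L$ of embedded circles $L$. The class $u_L$ vanishes at vertices off $L$, so it comes from a non-zero class in $E_2^{0,1}[L]$. By (4), $d_2$ sends that class to the non-zero element of
$$E_2^{2,0}[L]=H^2(N,N\smallsetminus L)\cong H_1(L)=\mathbb F.$$
Hence $d_2u_L=D[L]$.

*Row 3.* By Theorem 3, $E_2^{0,3}$ has a basis of classes $w_x$ supported at the points $x\in V$ and classes $w_L$ supported on the circles $L\subset S^\circ$. The map $\rho$ identifies $E_2^{2,2}$ with $H^2(N,V)=H^2(N)$. This group injects into $H^2(N_V)$, because $H^2(N,N\smallsetminus V)=0$. So we may compute on $\mathcal H_V$. There $w_x$ vanishes, and therefore $d_2w_x=0$.

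Let $\varepsilon\in E_2^{0,2}(\mathcal H_V)$ be the class with $\rho\varepsilon=1$. At each vertex of $L$, Poincaré duality in $M_G$ shows that the generators of $H^2(G)$ and $H^1(G)$ have non-zero product. So $w_L=\varepsilon u_L$ on $\mathcal H_V$. The map $\rho$ is multiplicative, being restriction to a subgroup, and $\rho u_L=0$. Thus
$$\rho(d_2w_L)=\rho(d_2\varepsilon)\,\rho(u_L)+\rho(\varepsilon)\,\rho(d_2u_L)=D[L].$$

*Row 2, when $V\neq\varnothing$.* Here $E_2^{0,2}$ is the direct sum of the groups $E_2^{0,2}[x]=H^2(Q_8)=\mathbb F^2$, over the trivalent vertices $x$ of $S$. Fix such an $x$.

By (2), $E_2^{1,1}[x]$ has the non-zero summand $\operatorname{coker}(H^1(Q_8)\to\mathbb F^3)$. By (4), $d_2$ must map it onto $E_2^{3,0}[x]=H^3(N,N_x)=\mathbb F$. So $d_3$ vanishes on $E_3^{0,2}[x]$. Then (4) forces
$$d_2:E_2^{0,2}[x]\to E_2^{2,1}[x]=H^2(N,N_x\cup S)$$
to be injective. Since $H^1(N,N_x)=H^2(N,N_x)=0$, the coboundary of the triple $(N,N_x\cup S,N_x)$ identifies the target with $H^1(S,S\smallsetminus x)=\mathbb F^2$. So this $d_2$ is bijective.

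For a univalent vertex $x$ we have $H^1(S,S\smallsetminus x)=0$. Summing over $V$, the image of $d_2$ in $E_2^{2,1}=H^2(N,S)$ is therefore $\delta(W)$. Here $\delta:H^1(S)\to H^2(N,S)$ is the coboundary, and
$$W=\operatorname{im}\big(H^1(S,S\smallsetminus V)\to H^1(S)\big)=\ker\big(H^1(S)\to H^1(S^\circ)\big).$$
The second equality holds because $S\smallsetminus V$ consists of $S^\circ$ and open arcs. The kernel of $\delta$ is the image of $H^1(N)$, of codimension $c$. Its sum with $W$ has codimension $c^\circ$. Hence $r_2=c-c^\circ$.

*Row 2, when $V=\varnothing$.* Now $c=c^\circ$, and we must show that $d_2\varepsilon=0$. No $g$ of order 4 is conjugate in $\Gamma$ to $g^{-1}$. Indeed, a conjugating element would swap the eigenlines of $g$, so it would have trace 0 and generate a $Q_8$ with $g$. We can therefore choose a conjugation-invariant function $f$ on the elements of order 4, with values $\pm i$, such that $f(g^{-1})=f(g)^{-1}$.

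Each stabiliser $G$ is $C_2$, $C_6$, $C_4$ or $\mathrm{Di}$. It has a unique character of 2-power order that sends $-1$ to $-1$ and agrees with $f$. By uniqueness, these characters are compatible with restriction and conjugation.

Since $H^2(G;\mathbb Z)=\operatorname{Hom}(G,\mathbb C^\times)$, they define a class in $E_2^{0,2}$ of the integral spectral sequence. This class reduces to $\varepsilon$ mod 2. Its $d_2$ vanishes, because $H^1(G;\mathbb Z)=0$ for every finite $G$. Hence $d_2\varepsilon=0$. ∎

**Example.** Suppose $S$ is an arc. Then $s=k=t=c=0$, $v=2$ and $\chi(S)=1$, and all $r_q$ vanish. By (3), $\dim H^1(\Gamma)=\beta^1$. For $n\geq 2$, the dimension of $H^n(\Gamma)$ exceeds $\beta^1+\beta^2$ by $2,0,1,3$ when $n\equiv0,1,2,3\pmod 4$ respectively. This is the formula displayed in the introduction of [BR].

**Remark.** The calculations in rows 1 and 3 recover [BR, Lemmas 33–35]. Separately from the main theorem, [BR, Lemma 31] asserts that $r_2=0$ for the full Bianchi groups, while [BLR, Theorem 1] asserts this for finite-index subgroups when $c=0$. Theorem 4 gives the latter statement. It shows that the former is equivalent to $c=c^\circ$, an equality that I neither prove nor use.

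## References

[BR] E. Berkove and A. D. Rahm, with an appendix by A. Page, *The mod 2 cohomology rings of $\mathrm{SL}_2$ of the imaginary quadratic integers*, J. Pure Appl. Algebra 220 (2016), 944–975; arXiv:1507.06144.

[BLR] E. Berkove, G. S. Lakeland and A. D. Rahm, with an appendix by Bui Anh Tuan and S. Schönnenbeck, *The mod 2 cohomology rings of congruence subgroups in the Bianchi groups*, arXiv:1707.06078.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[R] A. D. Rahm, *An introduction to torsion subcomplex reduction*, arXiv:2101.06947.
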